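\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Fitt}{Fitt}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T_z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\trho}{\widetilde{\rho}}
\newcommand{\tphi}{\widetilde{\phi}}

\begin{document}

\title[Stark units beyond the tame abelian case]{Stark units and harmonic series\\ beyond the tame abelian case}
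\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Angl\`es, Ngo Dac and Tavares Ribeiro proved that Anderson's harmonic series generates the Stark units of a sign-normalized rank one Drinfeld module over a tamely ramified abelian extension. We extend this theorem to every finite extension, and to every Anderson module, by replacing Artin symbols with operators subject to local congruences. Over ray class fields of arbitrary conductor we give these operators in closed form, and we deduce an exact index formula for Anderson's special units. We also show that neither term by term convergence nor Galois equivariance can be kept in general.
\end{abstract}

\subjclass[2020]{Primary 11G09; Secondary 11M38, 11R58}
\keywords{Stark units, harmonic series, log-algebraicity, wild ramification}
\maketitle
\tableofcontents

\section*{Introduction}

The numbers $1-\zeta$, with $\zeta$ a root of unity, give rise to a subgroup of finite index in the units of any cyclotomic field. Sinnott \cite{SIN} showed that, whatever the conductor, this index is the class number of the real subfield up to a power of $2$. In positive characteristic, Anderson's harmonic series \cite{AND, AND2} take the place of $\log(1-\zeta)$, and Taelman's modules \cite{TAE1, TAE2} take the place of units and class groups. The two are linked by the Stark units of \cite{ATR}. Angl\`es, Ngo Dac and Tavares Ribeiro \cite{ANT} proved that the harmonic series generates the Stark units of a sign-normalized rank one Drinfeld module over a tamely ramified abelian extension. Under wild ramification they obtained an inclusion. For a non-abelian extension their series is not defined.

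Much has been proved since about the determinant of the module of units. The class formula holds for all Drinfeld modules and for admissible Anderson modules \cite{ANT2}. It has equivariant versions \cite{FGHP, BEA, FMM}, in which wild ramification is handled by replacing the ring of integers with a taming module. The closest recent work is that of Caruso, Gazda and Lucas \cite{CGL}. For any Anderson module, they prove that the module of $z$-units is projective, compute its determinant, and relate it to the Lie algebra before taking determinants. In particular, the existence of some operator carrying the integers onto the $z$-units is due to them.

Our aim is to produce such an operator as a harmonic series, that is, as a sum over ideals whose terms are governed by Frobenius, with no hypothesis on the extension.

\bigskip

We now state the results.

Let $K/\F_q$ be a global function field, $\infty$ a place of $K$, and $A$ the ring of functions regular away from $\infty$. Let $\phi$ be a sign-normalized rank one Drinfeld $A$-module and $H$ its field of definition. For a non-zero ideal $I$ of $A$, write $\phi_I$ for the monic isogeny with kernel $\phi[I]$ and $\psi(I)$ for its constant term. Let $E$ be a finite extension of $H$, let $O_E$ be the integral closure of $A$ in $E$, and let $\T(E_\infty)$ be the Tate algebra over $E_\infty=E\otimes_KK_\infty$. If $\exp_\phi=\sum e_i\tau^i$, put $\exp_{\tphi}=\sum e_iz^i\tau^i$. The module of $z$-units is
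$$U(\tphi/O_E[z])=\{x\in\T(E_\infty):\ \exp_{\tphi}(x)\in O_E[z]\},$$
and its values at $z=1$ form the module of Stark units $U_{St}(\phi/O_E)$. The main theorem of \cite{ANT} is the equality
\begin{equation}\label{eqANT}
U(\tphi/O_H[z])=\Big(\sum_I\frac{z^{\deg I}}{\psi(I)}\,(I,H/K)\Big)O_H[z],
\end{equation}
together with its analogue for tame abelian $E/K$ (\cite{ANT}, Theorem 3.8).

For arbitrary $E$ we replace the Artin symbols by an \emph{Artin system} (Definition \ref{DefArtin}). This is a family of $A$-linear endomorphisms $\sigma_I$ of $O_E$, with $\sigma_A=1$, which satisfies one condition at each prime $P$. If $P$ is unramified in $E$ and $F_P$ is the Frobenius automorphism of the $P$-adic completion of $O_E$, the condition is
$$\sigma_{IP^k}\equiv F_P\circ\sigma_{IP^{k-1}}\pmod{P^k}\qquad(P\nmid I,\ k\geq1).$$
At the other primes it is expressed with Witt vectors. We put
$$\cL_\sigma(z)=\sum_I\frac{z^{\deg I}}{\psi(I)}\,\sigma_I .$$
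The congruences can be solved recursively, and at each step they determine $\psi(I)^{-1}\sigma_I$ modulo $\End_A(O_E)$. The system is \emph{reduced} if, for all but finitely many $I$, the solution is taken in a fixed fundamental domain. For the Carlitz module, this means that the matrix of $\sigma_I$ in a fixed basis of $O_E$ has entries of degree less than $\deg I$.

\begin{theoremx}\label{ThmA}
Let $E$ be any finite extension of $H$. There is a reduced Artin system $\sigma$ on $O_E$ such that $\cL_\sigma$ is an entire function of $z$ and
$$U(\tphi/O_E[z])=\cL_\sigma(z)\,O_E[z],\qquad U_{St}(\phi/O_E)=\cL_\sigma(1)\,O_E .$$
Moreover, every reduced Artin system $\sigma$ is log-algebraic: there is $r\geq 1$ such that $(1-z^r)\cL_\sigma$ is entire and $(1-z^r)\exp_{\tphi}(\cL_\sigma b)\in O_E[z]$ for all $b\in O_E$.
\end{theoremx}

The extension $E/K$ may be wildly ramified, non-Galois or inseparable. The rank plays no role either: Theorem \ref{ThmA} is a special case of Theorem \ref{ThmGeneral}, which holds for every Anderson module. The proof uses \cite{CGL}, and it gives no formula for the finitely many exceptional terms.

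\medskip

On a cofinal family of abelian extensions we do obtain a formula, by an argument independent of \cite{CGL}. Let $E_0\supset H$ be a finite abelian extension of $K$ unramified outside $\infty$. Let $\fn=P_1^{m_1}\cdots P_s^{m_s}$ be any non-zero ideal, $\lambda_i$ a generator of $\phi[P_i^{m_i}]$, and $E=E_0(\phi[\fn])$. Each $b\in O_E$ is $f_b(\lambda_1,\dots,\lambda_s)$ for a unique $f_b\in O_{E_0}[X_1,\dots,X_s]$ of degree less than $|(A/P_i^{m_i})^\times|$ in $X_i$. A superscript $(I)$ denotes the action of the Artin symbol of $I$ on coefficients.

\begin{theoremx}\label{ThmB}
For $E=E_0(\phi[\fn])$, the formula
$$\sigma_I(b)=f_b^{(I)}\big(\phi_I(\lambda_1),\dots,\phi_I(\lambda_s)\big)$$
defines an Artin system which takes finitely many values, and
$$U(\tphi/O_E[z])=\cL_\sigma(z)\,O_E[z].$$
\end{theoremx}

For $E_0=H$ and $\fn=A$ this is \eqref{eqANT}. Every finite abelian extension of $K$ lies in such a field, so taking Galois invariants describes the $z$-units in the whole abelian case. The same operators also work for Drinfeld modules of any rank with coefficients in $\F_q[\theta]$ (Theorem \ref{ThmRank}). This shows that, over cyclotomic fields, the log-algebraic series of Chang, El-Guindy and Papanikolas \cite{CEP} give all the $z$-units.

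As an application we get an analogue of Sinnott's formula with no correcting factor. For the Carlitz module and a prime conductor it is due to Angl\`es and Taelman \cite{AT}. Let $U(\phi/O_E)$ and $H(\phi/O_E)$ be Taelman's unit and class modules.

\begin{theoremx}\label{ThmC}
Let $\lambda$ generate $\phi[\fn]$ and let $E=E_0(\lambda)$. Let $\mathcal C$ be the $A$-module of Anderson's special values $\sum_I f^{(I)}(\phi_I(\lambda))/\psi(I)$, with $f\in O_{E_0}[X]$. Then $\mathcal C=U_{St}(\phi/O_E)$, and
$$\Fitt_A\big(U(\phi/O_E)/\mathcal C\big)=\Fitt_AH(\phi/O_E).$$
\end{theoremx}

Finally, the series of \cite{ANT} converges term by term, and for the Carlitz module it commutes with the Galois group. One would like to keep these two properties in Theorem \ref{ThmA}. This is impossible.

\begin{theoremx}\label{ThmD}${}$\par
\noindent 1) If $E/K$ is separable and some Artin system on $O_E$ satisfies $\psi(I)^{-1}\sigma_I\to0$, then $E/K$ is abelian.

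\noindent 2) There is a biquadratic extension of $\F_2(\theta)$ over which no such system generates the $z$-units of the Carlitz module $C$.

\noindent 3) There is an extension $E/\F_3(\theta)$ with group $G=S_3$, tame at all finite primes, such that $U_{St}(C/O_E)$ and $O_E$ are not isomorphic as $A[G]$-modules.
\end{theoremx}

For tame Galois extensions, Theorem \ref{ThmEquiv} gives a necessary and sufficient condition for an equivariant operator to exist.

Our local computation starts from step 4 of the proof of \cite{ANT}, Theorem 3.8. Its formulation with Witt vectors follows the classical theory of formal groups of Dwork, Cartier and Honda (see \cite{HAZ}).

\section{Notation}

The field $K$ has characteristic $p$ and constant field $\F_q$. The letters $I,J,\fm,\fn$ denote non-zero ideals of $A$, and $P$ denotes a maximal ideal. We put $\deg I=\dim_{\F_q}A/I$ and $q_P=q^{\deg P}$. The degrees of the ideals of $A$ form a monoid $\Gamma$ which generates $\mathbb Z$, and so contains all large integers. We write $A_P$ for the completion of $A$ at $P$, and $N_P=N\otimes_AA_P$ for an $A$-module $N$.

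Let $V$ be a finite dimensional $K$-vector space. We put $V_\infty=V\otimes_KK_\infty$ and write $\T(V_\infty)$ for the module of series in $V_\infty[[z]]$ whose coefficients tend to $0$. A finitely generated $A$-module $M\subset V$ which spans $V$ is discrete and cocompact in $V_\infty$. In particular
\begin{equation}\label{eqDiscrete}
M[[z]]\cap\T(V_\infty)=M[z].
\end{equation}
The map $\tau$ raises coordinates to the power $q$ and fixes $z$.

\section{Harmonic series attached to Anderson modules}

\subsection{Stark units and the class formula}${}$

\medskip

Let $E/K$ be a finite extension. Let $\rho$ be an Anderson module over $O_E$, that is, an $\F_q$-algebra homomorphism $\rho:A\to M_n(O_E)\{\tau\}$ such that $\partial_a-a$ is nilpotent, where $\partial_a$ is the constant term of $\rho_a$. Let $A$ act on
$$M=O_E^n,\qquad V=E^n$$
through $\partial$. We have $\partial_a=a$ when $a$ is a $p^k$-th power with $p^k\geq n$. Hence $M$ is finitely generated and projective over $A$, and $V=M\otimes_AK$, $V_\infty=E_\infty^n$, $M_P=(O_E)_P^n$.

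Replacing $\tau$ by $z\tau$ in $\rho$, $\exp_\rho=\sum e_i\tau^i$ and $\log_\rho$ defines $\trho$, $\exp_{\trho}$ and $\log_{\trho}$. The last two are mutually inverse $\F_q[[z]]$-linear bijections of $V[[z]]$, of $V_P[[z]]$ and of $V_\infty[[z]]$, and are the identity modulo $z$. Put
$$\Lambda=\log_{\trho}(M[[z]]),\qquad\Lambda_P=\log_{\trho}(M_P[[z]]).$$
Since $\exp_{\trho}\partial_a=\trho_a\exp_{\trho}$, these are $A[[z]]$-modules. The module $\Lambda_P$ is closed under coefficientwise limits, so it is an $A_P[[z]]$-module. An element of $V[[z]]$ lies in $\Lambda$ if and only if it lies in every $\Lambda_P$. As $\exp_\rho$ is entire \cite{AND0}, \eqref{eqDiscrete} shows that the module of $z$-units is
$$U=U(\trho/O_E[z]):=\{x\in\T(V_\infty):\ \exp_{\trho}(x)\in M[z]\}=\Lambda\cap\T(V_\infty).$$

\begin{definition}
Let $\cL\in1+z\End_K(V)[[z]]$. We call $\cL$ a \emph{formal generator} if $\cL M\subset\Lambda$, and a \emph{Stark operator} if $U=\cL M[z]$.
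\end{definition}

\begin{lemma}\label{LemFormal}
Let $\cL$ be a formal generator. Then $\Lambda=\cL M[[z]]$, and every formal generator is of the form $\cL\gamma$ with $\gamma\in1+z\End_A(M)[[z]]$. If $\cL$ maps $\T(V_\infty)$ onto itself, then $\cL$ is a Stark operator.
\end{lemma}

\begin{proof}
The map $\exp_{\trho}\circ\cL$ is an $\F_q[[z]]$-linear endomorphism of $M[[z]]$ which is the identity modulo $z$. It is therefore bijective, and the first two assertions follow. Since $\cL$ is injective on $V_\infty[[z]]$, the last hypothesis gives $U=\cL(M[[z]]\cap\T(V_\infty))=\cL M[z]$.
\end{proof}

For a maximal ideal $\mathfrak P$ of $O_E$, let $A$ act on $(O_E/\mathfrak P)^n[z]$ through $\trho$. Let $Q_{\mathfrak P}\in1+zK[z]$ generate the Fitting ideal of the $K[z]$-module $K\otimes_A(O_E/\mathfrak P)^n[z]$. We use the following results of \cite{CGL}, where the variable $z$ is written $\tau$.

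\begin{theorem}[Caruso--Gazda--Lucas]\label{ThmCGL}${}$\par
\noindent 1) The polynomial $Q_{\mathfrak P}$ lies in $K[z^{\deg\mathfrak P}]$. Its coefficient of $z^i$ has absolute value at most $\kappa^i$, with $\kappa<1$ independent of $\mathfrak P$ and $i$. Thus $L=\prod_{\mathfrak P}Q_{\mathfrak P}^{-1}$ lies in $\T(K_\infty)^\times$.

\noindent 2) The $A[z]$-module $U$ is finitely generated and projective, and evaluation at $z=0$ identifies $U/zU$ with $M$.

\noindent 3) We have $\det_{A[z]}U=L\cdot\det_{A[z]}M[z]$.
\end{theorem}

Finitely generated projective modules over a polynomial ring over a Dedekind domain are extended from that domain \cite{QUI}. So there is an isomorphism $M[z]\to U$ which is the identity modulo $z$; in other words, a Stark operator exists. By 3), every Stark operator has determinant $L$, and so is invertible over $\T(K_\infty)$.

We also need the next lemma; compare the overconvergence results of \cite{CGL}.

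\begin{lemma}\label{LemEntire}
Every $u\in U$ is an entire function of $z$.
\end{lemma}

\begin{proof}
Write $u=\sum u_kz^k$, fix $R>1$, and use the sup norm on $E_\infty^n$. For large $k$ we have $u_k=-\sum_{i\geq1}e_i\tau^i(u_{k-i})$, whence
$$\|u_k\|R^k\leq\max_{1\leq i\leq k}\big(\|e_i\|\,\|u_{k-i}\|^{q^i-1}R^i\big)\cdot\max_{j<k}\|u_j\|R^j.$$
The first maximum tends to $0$, because $\|e_i\|^{1/q^i}\to0$ and $u_j\to0$. So $\|u_k\|R^k$ is bounded.
\end{proof}

\subsection{Harmonic families}${}$

\begin{definition}
A family $c=(c_I)_I$ in $\End_K(V)$ is \emph{harmonic} for $\rho$ if $c_A=1$ and
$$\sum_{k\geq0}c_{IP^k}(m)\,z^{k\deg P}\in\Lambda_P$$
for all $P$, all $I$ prime to $P$ and all $m\in M$. Its \emph{harmonic series} is $\cL_c=\sum_Ic_Iz^{\deg I}$.
\end{definition}

Multiplying by $z^{\deg I}$ and summing over $I$ prime to $P$, we get $\cL_cM\subset\Lambda_P$ for every $P$. So every harmonic series is a formal generator.

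For $b\in(O_E)_P$, define an endomorphism of $V_P[[z]]$ by
\begin{equation}\label{eqTeich}
[b]\Big(\sum x_iz^i\Big)=\sum b^{q^i}x_iz^i.
\end{equation}
It commutes with $z\tau$, hence with $\exp_{\trho}$. Therefore it preserves $\Lambda_P$.

\begin{lemma}\label{LemGraded}
Let $d=\deg P$. If $x=\sum x_iz^i\in\Lambda_P$, then $\sum_{d\mid i}x_iz^i\in\Lambda_P$.
\end{lemma}

\begin{proof}
Let $\zeta$ run through the $(q_P-1)$-th roots of unity in $A_P$. Each $\zeta$ is a limit of elements $a^{q_P^j}$ with $a\in A$, so it acts on $V_P$ as a scalar. Hence $\Lambda_P$ contains
$$\sum_\zeta\zeta^{-1}[\zeta]x=\sum_i\Big(\sum_\zeta\zeta^{q^i-1}\Big)x_iz^i=-\sum_{d\mid i}x_iz^i.\qedhere$$
\end{proof}

A family with $c_A=1$ is harmonic if and only if it satisfies the following condition for every $I$:
\begin{itemize}
\item[$(C_I)$] for every $P$, if $I=I'P^k$ with $P\nmid I'$ and $d=\deg P$, then $\sum_{j\leq k}c_{I'P^j}z^{jd}$ maps $M_P$ into $\Lambda_P+z^{kd+1}V_P[[z]]$.
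\end{itemize}

\begin{lemma}\label{LemExtend}
Let $I\neq A$. Suppose that $c_J$ is given and satisfies $(C_J)$ for every proper divisor $J$ of $I$. Then the $c_I$ which satisfy $(C_I)$ form exactly one coset of $\End_A(M)$ in $\End_K(V)$.
\end{lemma}

\begin{proof}
We have
$$\End_K(V)/\End_A(M)=\bigoplus_P\End_{A_P}(V_P)/\End_{A_P}(M_P).$$
If $P\nmid I$, the condition at $P$ says that $c_I$ preserves $M_P$. It remains to show that for $k\geq1$ the condition at $P$ defines one coset of $\End_{A_P}(M_P)$.

Let $m$ belong to a basis of $M_P$. By $(C_{I/P})$, some $x\in\Lambda_P$ is congruent to $\sum_{j<k}c_{I'P^j}(m)z^{jd}$ modulo $z^{(k-1)d+1}$. By Lemma \ref{LemGraded} we may take $x\in V_P[[z^d]]$. Its coefficient of $z^{kd}$ is then a possible value of $c_I(m)$. The other values are obtained by adding an arbitrary element of $M_P$, since $vz^{kd}\in\Lambda_P+z^{kd+1}V_P[[z]]$ if and only if $v\in M_P$.
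\end{proof}

Fix a compact open $\F_q$-subspace $D$ such that
$$\End_{K_\infty}(V_\infty)=\End_A(M)\oplus D.$$
A harmonic family is \emph{reduced} if $c_I\in D$ for all but finitely many $I$. By Lemma \ref{LemExtend}, reduced families exist, and each of them is determined by finitely many of its terms.

\subsection{Stark units and harmonic series}${}$

\begin{lemma}\label{LemSL}
Let $\gamma\in1+z\End_A(M)[[z]]$ satisfy $\det\gamma\equiv1\pmod{z^N}$. Then $\gamma$ is congruent modulo $z^N$ to an automorphism of the $A[z]$-module $M[z]$.
\end{lemma}

\begin{proof}
Every endomorphism of $M$ of trace zero is a sum of endomorphisms of square zero. Indeed, these sums form an $A$-module, so we may localize and assume that $M$ is free. The matrices of trace zero are then spanned by the matrices $E_{ij}$ and $E_{ii}-E_{jj}-E_{ij}+E_{ji}$, for $i\neq j$, which have square zero.

Suppose that $\gamma\equiv1+Xz^k\pmod{z^{k+1}}$ with $k<N$. Then $X$ has trace zero, so $X=\sum X_j$ with $X_j^2=0$. The product $\prod(1-X_jz^k)$ is an automorphism of $M[z]$ of determinant $1$, and multiplying by it makes $\gamma\equiv1\pmod{z^{k+1}}$. We conclude by induction on $k$.
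\end{proof}

\begin{theorem}\label{ThmGeneral}
Let $\rho$ be any Anderson module over $O_E$.

\noindent 1) There is a reduced harmonic family $c$ such that
$$U(\trho/O_E[z])=\cL_c\,M[z].$$
The series $\cL_c$ is then entire, and its determinant is $L$.

\noindent 2) For every reduced harmonic family $c$, there is $r\geq1$ such that $(1-z^r)\cL_c$ is entire and maps $M[z]$ into $U(\trho/O_E[z])$.
\end{theorem}

\begin{proof}
Let $\cS=\sum\cS_iz^i$ be a Stark operator.

\medskip

\noindent 1) Choose $N\geq1$ such that $\Gamma$ contains every integer $\geq N$. We first find a harmonic family with $\det\cL_c\equiv L\pmod{z^N}$. For any harmonic $c$, the quotient $\det\cL_c/L$ lies in $1+zA[[z]]$ by Lemma \ref{LemFormal}. Its exponents lie in $\Gamma$ by Theorem \ref{ThmCGL}. Suppose that it equals $1+az^i+\cdots$ with $a\neq0$ and $0<i<N$. Then there is an ideal $I$ of degree $i$. Add to $c_I$ an element of $\End_A(M)$ of trace $-a$, and choose the terms of degree $>i$ again by Lemma \ref{LemExtend}. This removes the term $az^i$. After finitely many steps we have the desired family.

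By Lemma \ref{LemSL} applied to $\cS^{-1}\cL_c$, we may now change $\cS$ so that $\cS\equiv\cL_c\pmod{z^N}$. We keep the $c_I$ with $\deg I<N$ and redefine the others by induction on the degree. Let $i\geq N$, and suppose that
$$\sum_{\deg I<i}c_Iz^{\deg I}\equiv\cS\pmod{z^i}.$$
For each $I$ of degree $i$, let $c_I$ be the solution of $(C_I)$ which lies in $D$. The terms chosen so far extend to a harmonic family, whose series is a formal generator congruent to $\cS$ modulo $z^i$. Lemma \ref{LemFormal} gives
$$X_i:=\cS_i-\sum_{\deg I=i}c_I\in\End_A(M).$$
Since $i\in\Gamma$, we can add $X_i$ to one of these $c_I$, and this completes the induction step.

We obtain a harmonic family with $\cL_c=\cS$. For large $i$ we have $\cS_i\in D$, so that $X_i\in D\cap\End_A(M)=0$. Hence the family is reduced. The series is entire by Lemma \ref{LemEntire}.

\medskip

\noindent 2) Write $\cL_c=\cS\gamma$, with $\gamma=\sum\gamma_iz^i\in\End_A(M)[[z]]$. Almost all coefficients of $\cL_c$ lie in $D$. So the coefficients of $\gamma=\cS^{-1}\cL_c$ are bounded, and they lie in a finite set $\Sigma$. Choose $j_0$ such that $\cS_j\Sigma\subset D$ for $j>j_0$. For large $i$ we get
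$$\gamma_i+\cS_1\gamma_{i-1}+\cdots+\cS_{j_0}\gamma_{i-j_0}\in D.$$
Thus $\gamma_i$ is determined by the $j_0$ preceding terms, by a rule independent of $i$. The sequence $(\gamma_i)$ is therefore eventually periodic. If $r$ is a period, then $(1-z^r)\gamma$ is a polynomial, and the assertion follows.
\end{proof}

\section{Stark units of sign-normalized rank one Drinfeld modules}

\subsection{Background}${}$

\medskip

Put $B=O_H$. We use the following facts from Hayes' theory (\cite{GOS}, Sections 7.4--7.6, and \cite{ANT}, Section 3). The extension $H/K$ is abelian and unramified outside $\infty$. We have $\phi_I\in B\{\tau\}$, $\psi(I)B=IB$, and
\begin{gather}
\phi_{IJ}=\phi_J^{(I)}\phi_I,\qquad\psi(IJ)=\psi(J)^{(I)}\psi(I),\qquad\phi_I\phi_a=\phi_a^{(I)}\phi_I,\label{eqCocycle}\\
\phi_P\equiv\tau^{\deg P}\pmod{PB},\qquad\psi(P)\log_\phi=\log_\phi^{(P)}\phi_P.\label{eqFrob}
\end{gather}
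The elements $\psi(I)^{-1}$ tend to $0$ in $H_\infty$. The field $H(\phi[\fm])$ is the narrow ray class field modulo $\fm$, and the Artin symbol of an ideal $I$ prime to $\fm$ sends $\lambda\in\phi[\fm]$ to $\phi_I(\lambda)$. Being Galois over $K$, this field does not change when $\phi$ is replaced by a conjugate.

\subsection{Artin systems}${}$

\medskip

Let $\varpi$ be a uniformizer of $A_P$ and $R$ a torsion-free $A_P$-algebra. A sequence $(w_k)_{k\geq0}$ is a \emph{ghost sequence} in $R$ if there are $b_0,b_1,\ldots\in R$ such that
\begin{equation}\label{eqGhost}
w_k=\sum_{j=0}^k\varpi^jb_j^{q_P^{k-j}}\qquad(k\geq0).
\end{equation}
A \emph{Frobenius lift} is an $A_P$-algebra endomorphism $F$ of $R$ with $F(b)\equiv b^{q_P}\pmod P$ for all $b$. When one exists, we have Dwork's lemma: a sequence in $R$ is a ghost sequence if and only if
\begin{equation}\label{eqDwork}
w_k\equiv F(w_{k-1})\pmod{P^k}\qquad(k\geq1).
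\end{equation}
Indeed $F(b)^{q_P^i}\equiv b^{q_P^{i+1}}\pmod{P^{i+1}}$. So \eqref{eqGhost} implies \eqref{eqDwork}, and conversely \eqref{eqDwork} allows us to solve for the $b_k$ successively. Since $R$ is always a quotient of a polynomial algebra, which has a Frobenius lift, the notion does not depend on $\varpi$.

\begin{definition}\label{DefArtin}
Let $E$ be a finite extension of $H$. An \emph{Artin system} on $O_E$ is a family $(\sigma_I)_I$ in $\End_A(O_E)$, with $\sigma_A=1$, such that $(\sigma_{IP^k}(b))_{k\geq0}$ is a ghost sequence in $(O_E)_P$ for all $P$, all $I$ prime to $P$ and all $b\in O_E$. It is \emph{reduced} if $\psi(I)^{-1}\sigma_I\in D$ for all but finitely many $I$.
\end{definition}

If $P$ is unramified in $E$, then \eqref{eqDwork} turns this into the congruence given in the introduction.

\begin{lemma}\label{LemLocal}
Let $d=\deg P$ and let $I$ be prime to $P$.

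\noindent 1) Let $R$ be a torsion-free $B_P$-algebra with a Frobenius lift $F$ which acts on $B$ by $(P,H/K)$. Then
$$\log_{\tphi}(R[[z]])=\big(1-z^d\psi(P)^{-1}F\big)^{-1}R[[z]].$$

\noindent 2) The module $\Lambda_P$ attached to $\phi/O_E$ contains $P(O_E)_P[[z]]$. A series $\sum_kx_kz^{kd}$ lies in $\Lambda_P$ if and only if $(\psi(IP^k)x_k)_k$ is a ghost sequence in $(O_E)_P$.
\end{lemma}

\begin{proof}${}$\par
\noindent 1) Let $y\in R[[z]]$. By \eqref{eqFrob},
$$(\psi(P)-z^dF)\log_{\tphi}(y)=\log_{\tphi}^{(P)}\big(\tphi_P(y)-z^dF(y)\big),$$
and $\tphi_P(y)-z^dF(y)\in PR[[z]]$. The $i$-th coefficient of the logarithm lies in $P^{-i}B_P$ (\cite{ANT}, Lemma 3.7), and $q^i\geq i+1$. So the right-hand side lies in $PR[[z]]$. Hence $(1-z^d\psi(P)^{-1}F)\circ\log_{\tphi}$ is an $\F_q[[z]]$-linear endomorphism of $R[[z]]$. It is the identity modulo $z$, so it is bijective.

\medskip

\noindent 2) Write $(O_E)_P$ as a quotient of $R=B_P[X_1,\dots,X_t]$, with the Frobenius lift such that $F(X_j)=X_j^{q_P}$. Both assertions hold over $R$. The first is immediate from 1). The second follows from 1) and \eqref{eqDwork}, because $w_k=\psi(IP^k)x_k$ satisfies
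$$w_k-F(w_{k-1})=\psi(IP^k)\big(x_k-\psi(P)^{-1}F(x_{k-1})\big).$$
Now ghost sequences in $(O_E)_P$ are the images of ghost sequences in $R$, and $\Lambda_P$ is the image of $\log_{\tphi}(R[[z]])$. By 1), the latter module is stable under deleting the terms of degree not divisible by $d$. So a series in $z^d$ lifts to a series in $z^d$, and the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmA}]
By Lemma \ref{LemLocal}, a family $(c_I)$ is harmonic for $\phi/O_E$ if and only if $(\psi(I)c_I)$ is an Artin system. Apply Theorem \ref{ThmGeneral}.
\end{proof}

\subsection{Ray class fields of arbitrary conductor}${}$

\medskip

Let $E_0$, $\fn=\prod P_i^{m_i}$ and $\lambda_i$ be as in the introduction. For $\fm\mid\fn$, put $E_\fm=E_0(\phi[\fm])$, so that $E=E_\fn$.

\begin{lemma}\label{LemBasis}
Let $\fm=\prod P_i^{k_i}$, and for each $i$ let $\mu_i$ generate the $P_i^{k_i}$-torsion of a conjugate of $\phi$. The monomials $\prod\mu_i^{j_i}$, with $0\leq j_i<|(A/P_i^{k_i})^\times|$, form a basis of $O_{E_\fm}$ over $O_{E_0}$.
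\end{lemma}

\begin{proof}
Adjoin the $\mu_i$ with $k_i\geq1$ one at a time. Each $\mu_i$ is a root of a conjugate of the monic polynomial $\phi_{P_i^{k_i}}(X)/\phi_{P_i^{k_i-1}}(X)$, of degree $|(A/P_i^{k_i})^\times|$. The field already constructed is unramified at $P_i$. By \eqref{eqCocycle} and \eqref{eqFrob}, the polynomial is Eisenstein at each of its primes above $P_i$. It is separable modulo the other primes, since the derivative of $\phi_{P_i^{k_i}}(X)$ is $\psi(P_i^{k_i})$. So it is irreducible, and $\mu_i$ generates the new ring of integers.
\end{proof}

In particular $f_b$ is well defined, and depends $O_{E_0}$-linearly on $b$.

\begin{proof}[Proof of Theorem \ref{ThmB}]
We will show that $\cL_\sigma$ is triangular for the subfields $E_\fm$, with Euler products on the diagonal.

\medskip

\noindent 1) Following Anderson \cite{AND2}, for $f\in O_{E_0}[X_1,\dots,X_s]$ put
$$I*f=f^{(I)}(\phi_I(X_1),\dots,\phi_I(X_s)).$$
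By \eqref{eqCocycle} we have $I*(J*f)=(IJ)*f$. By \eqref{eqFrob}, the map $f\mapsto P*f$ is a Frobenius lift on $(O_{E_0})_P[X_1,\dots,X_s]$. So $((IP^k)*f)_k$ is a ghost sequence, and so is its value at $(\lambda_1,\dots,\lambda_s)$. Hence $\sigma$ is an Artin system, and $\cL_\sigma$ is a formal generator.

By \eqref{eqCocycle}, if $P_i^v\mid J$ with $v\leq m_i$, then $\phi_J(\lambda_i)$ is a $P_i^{m_i-v}$-torsion point of $\phi^{(J)}$. In particular there are only finitely many distinct $\sigma_I$, and $\cL_\sigma$ converges term by term.

\medskip

\noindent 2) Let $\fm=\prod P_i^{k_i}$ divide $\fn$, and let $b\in O_{E_\fm}$. Put $J_i=P_i^{m_i-k_i}$ and $\mu_i=\phi_{J_i}(\lambda_i)$. Then $\mu_i$ generates the $P_i^{k_i}$-torsion of $\phi^{(J_i)}$. Write $b=g(\mu_1,\dots,\mu_s)$ as in Lemma \ref{LemBasis}. The polynomial $g$ does not involve $X_i$ if $k_i=0$. If $k_i\geq1$, then
$$q^{\deg J_i}\,|(A/P_i^{k_i})^\times|=|(A/P_i^{m_i})^\times|.$$
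So $g(\phi_{J_1}(X_1),\dots,\phi_{J_s}(X_s))$ satisfies the degree bounds which characterize $f_b$, and is equal to $f_b$. It follows that
$$\sigma_I(b)=g^{(I)}\big(\phi_{IJ_1}(\lambda_1),\dots,\phi_{IJ_s}(\lambda_s)\big).$$
If $I$ is prime to $\fm$, its Artin symbol sends $\lambda_i$ to $\phi_I(\lambda_i)$ for each variable $X_i$ which occurs in $g$. If $P_i$ divides both $I$ and $\fm$, then $\phi_{IJ_i}(\lambda_i)$ is a $P_i^{k_i-1}$-torsion point. Therefore
\begin{equation}\label{eqTriangular}
\sigma_I(b)=(I,E_\fm/K)(b)\ \text{ if }I+\fm=A,\qquad\sigma_I(b)\in E_{\fm/P}\ \text{ if }P\mid I+\fm.
\end{equation}

\medskip

\noindent 3) Put $W_\fm=\T((E_\fm)_\infty)$ and
$$\cL_\fm=\sum_{I+\fm=A}\frac{z^{\deg I}}{\psi(I)}(I,E_\fm/K)=\prod_{P\nmid\fm}\Big(1-\frac{z^{\deg P}}{\psi(P)}(P,E_\fm/K)\Big)^{-1}.$$
The factors commute by \eqref{eqCocycle} and tend to $1$, so $\cL_\fm$ is an automorphism of $W_\fm$. By \eqref{eqTriangular},
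$$(\cL_\sigma-\cL_\fm)W_\fm\subset\sum_{P\mid\fm}W_{\fm/P}.$$
By induction on $\deg\fm$, we deduce that $\cL_\sigma W_\fm=W_\fm$ for all $\fm\mid\fn$. Take $\fm=\fn$ and apply Lemma \ref{LemFormal}.
\end{proof}

\begin{remark}
The inertia groups of the finite primes in $\Gal(K^{ab}/K)$ generate the image of $\prod_PA_P^\times$, and this group acts faithfully on the union of the narrow ray class fields. So every finite abelian extension $E'$ of $K$ lies in a field $E$ as above. If $E'\supset H$, we get
$$U(\tphi/O_{E'}[z])=\big(\cL_\sigma O_E[z]\big)^{\Gal(E/E')}.$$
Proposition \ref{PropBiquad} below shows that Theorem \ref{ThmB} itself can fail for $E'$.
\end{remark}

\subsection{An index formula}${}$

\begin{proof}[Proof of Theorem \ref{ThmC}]
Let $f\in O_{E_0}[X]$. By step 1) above and Lemma \ref{LemLocal}, the series $\sum_I(I*f)(\lambda)z^{\deg I}/\psi(I)$ lies in $\Lambda\cap\T(E_\infty)$. So $\mathcal C\subset U_{St}(\phi/O_E)$.

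Conversely, choose $a_i\in A$ with $\lambda_i=\phi_{a_i}(\lambda)$. For $b\in O_E$, put
$$f(X)=f_b(\phi_{a_1}(X),\dots,\phi_{a_s}(X)).$$
By \eqref{eqCocycle}, $(I*f)(\lambda)=\sigma_I(b)$ for all $I$. So $\cL_\sigma(1)b\in\mathcal C$, and Theorem \ref{ThmB} gives $\mathcal C=U_{St}(\phi/O_E)$. Finally, $U(\phi/O_E)/U_{St}(\phi/O_E)$ and $H(\phi/O_E)$ have the same Fitting ideal (\cite{ANT}, Theorem 2.7).
\end{proof}

\subsection{Drinfeld modules of higher rank}${}$

\medskip

Let $A=\F_q[\theta]$, let $\phi$ be the Carlitz module, and identify each $P$ with its monic generator. Let $\rho:A\to A\{\tau\}$ be a Drinfeld module of any rank, with Euler factors $Q_P$ over $A$. Define a multiplicative function $I\mapsto\alpha_I\in K$ by $Q_P^{-1}=\sum_k\alpha_{P^k}z^{k\deg P}$.

\begin{theorem}\label{ThmRank}
With $E$ and $\sigma$ as in Theorem \ref{ThmB}, we have
$$U(\trho/O_E[z])=\Big(\sum_I\alpha_Iz^{\deg I}\sigma_I\Big)O_E[z].$$
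\end{theorem}

\begin{proof}
Let $d=\deg P$. The polynomial $PQ_P$ is the value at $\theta$ of the characteristic polynomial of $\trho_\theta$ on $(A/P)[z]$, so it lies in $A[z^d]$. Thus the other Euler factors are units of $A_P[[z]]$. By Theorem \ref{ThmCGL} for $\rho/A$, the product of all the $Q_P^{-1}$ is a $z$-unit. Hence $Q_P^{-1}\in\Lambda_P$.

Put $y_j=P^j\sum_k\alpha_{P^{k+j}}z^{kd}$. Then $y_0=Q_P^{-1}$ and $y_{j+1}=Pz^{-d}(y_j-y_j(0))$. By induction, $y_j\in Q_P^{-1}A[z^d]\subset\Lambda_P$. For a ghost sequence \eqref{eqGhost} with $\varpi=P$, we get from \eqref{eqTeich}
$$\sum_k\alpha_{P^k}w_kz^{kd}=\sum_jz^{jd}[b_j]y_j\in\Lambda_P.$$
Since $\alpha_I\in A_P$ for $P\nmid I$, the family $(\alpha_I\sigma_I)$ is harmonic for $\rho/O_E$.

By Theorem \ref{ThmCGL} we have $|\alpha_I|\leq\kappa^{\deg I}$. Step 3) of the proof of Theorem \ref{ThmB} now applies. The inverse of the diagonal term $\cL_\fm$ is the convergent product of the $Q_P$ for $P\nmid\fm$, with $z^{\deg P}$ replaced by $z^{\deg P}(P,E_\fm/K)$.
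\end{proof}

\section{Convergence and Galois equivariance}

\subsection{Term by term convergence}${}$

\medskip

We say that an Artin system is \emph{convergent} if $\psi(I)^{-1}\sigma_I$ tends to $0$ in $\End_{K_\infty}(E_\infty)$.

\begin{proposition}\label{PropAbelian}
If $E/K$ is separable and $O_E$ carries a convergent Artin system, then $E/K$ is abelian.
\end{proposition}

\begin{proof}
Let $P$ be unramified in $E$, let $f$ be the order of $F_P$, and put $s_k=\sigma_{P^k}$. By \eqref{eqDwork}, $s_{k+f}\equiv s_k\pmod{P^k}$. So $\psi(P^k)^{-1}(s_{k+f}-s_k)$ lies in the discrete set $\End_A(O_E)$. It also tends to $0$, because $\psi(P^{k+f})/\psi(P^k)$ takes finitely many values. Hence $s_{k+f}=s_k$ for large $k$.

For such $k$, the map $s_{k+1}-F_Ps_k$ equals $s_{k+jf+1}-F_Ps_{k+jf}$ for every $j\geq 0$, so it vanishes by \eqref{eqDwork}. Moreover $s_k$ is invertible on $E$, as $s_k\equiv F_P^k\pmod P$. Therefore $F_P=s_{k+1}s_k^{-1}$ restricts to an automorphism of the field $E$.

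Let $\widehat E$ be the Galois closure of $E/K$, and let $g\in\Gal(\widehat E/K)$ be a Frobenius element above $P$. For every $K$-embedding $\iota:E\to\widehat E$ we have $g\circ\iota=\iota\circ F_P$. So the action of $g$ on these embeddings commutes with that of $\Gal(\widehat E/K)$. This action is faithful, so $g$ is central. By Chebotarev's theorem, $\Gal(\widehat E/K)$ is abelian.
\end{proof}

Now let $A=\F_2[\theta]$, and let $P_1,P_2,P_3$ be the three irreducible polynomials of degree $4$. Put $\Pi=P_1P_2P_3$ and $h_i=\Pi/P_i^2$. Let $E=K(y_1,y_2,y_3)$, where
$$y_i^2+y_i=h_j+h_k\quad(\{i,j,k\}=\{1,2,3\}),\qquad y_1+y_2+y_3=0.$$
The group $G=\Gal(E/K)$ is $\{1,g_1,g_2,g_3\}$, where $g_i$ fixes $y_i$. The prime $P_i$ splits in $K(y_i)$ and has inertia group $\langle g_i\rangle$. No other finite prime ramifies.

\begin{proposition}\label{PropBiquad}
For this field $E$, no convergent Artin system $\sigma$ satisfies $U(\widetilde C/O_E[z])=\cL_\sigma O_E[z]$.
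\end{proposition}

\begin{proof}${}$\par
\noindent 1) Put
$$\cL'=\prod_{P\nmid\Pi}\Big(1-\frac{z^{\deg P}}{P}(P,E/K)\Big)^{-1},\qquad x=\frac{\Pi^2}{\theta}\sum_{i=1}^3\frac{y_i}{1-z^4/P_i}.$$
We claim that $u=\cL'x$ is a $z$-unit. It lies in $\T(E_\infty)$, and $\Pi y_i\in O_E$. If $P\nmid\Pi$, then $x$ is $P$-integral; for $P=\theta$ this holds because $P_i\equiv1\pmod\theta$ and $\sum y_i=0$. So $u\in\Lambda_P$ by Lemma \ref{LemLocal}.

At $P_i$, the $i$-th term of $x$ corresponds to a constant sequence in $(O_{K(y_i)})_{P_i}$. This is a ghost sequence since $P_i$ splits in $K(y_i)$. The other two terms are divisible by $P_i$. So $x\in\Lambda_{P_i}$ by Lemma \ref{LemLocal}. As $\cL'\in A_{P_i}[G][[z]]$ preserves $\Lambda_{P_i}$, the claim follows.

\medskip

\noindent 2) Let $(w_k)$ be a ghost sequence \eqref{eqGhost} in $(O_E)_{P_i}$, with $\varpi=P_i$. Write $b_j=\beta_j+\nu_j$, with $\beta_j^{16}=\beta_j$ and $P_i\mid\nu_j^2$. Then $g_i$ fixes $\beta_j$, and $w_k\equiv\sum_{j\leq k}P_i^j\beta_j\pmod{P_i^k}$. Thus
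\begin{equation}\label{eqWild}
g_i(w_k)\equiv w_k\pmod{P_i^k},\qquad w_{k+1}\equiv w_k\pmod{P_i^k}.
\end{equation}

\medskip

\noindent 3) Let $\sigma$ be convergent and $b\in O_E$. Take one variable $T_P$ for each $P$, and put $T^I=\prod_PT_P^{v_P(I)}$, $t_i=1-T_{P_i}/P_i$, and
$$X=\prod_{P\nmid\Pi}\Big(1-\frac{T_P}{P}(P,E/K)\Big)\sum_I\frac{\sigma_I(b)}{\psi(I)}T^I.$$
The coefficients of $X$ tend to $0$. By \eqref{eqDwork} they lie in $O=O_E[1/\Pi]$. By \eqref{eqWild}, the series $P_it_iX$ and $(1-g_i)X$ are $P_i$-integral. Since $\Pi^{-1}O_E$ is discrete, $Y=t_1t_2t_3X$ and $(1-g_i)Y/t_i$ are polynomials over $O$.

Expand $Y$ in the variables $t_1,t_2,t_3$ and $T_P$, $P\nmid\Pi$. The coefficient of a monomial not involving $t_i$ is fixed by $g_i$. As $g_2=g_1g_3$, every monomial of $(1-g_2)Y$ involves $t_2$ and at least one of $t_1,t_3$. So $(1-g_2)X=Y_1/t_1+Y_3/t_3$, where $Y_1,Y_3$ are polynomials over $O$.

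Substitute $z^{\deg P}$ for $T_P$, so that $X$ becomes $\cL'^{-1}\cL_\sigma b$. If $u$ belonged to $\cL_\sigma O_E[z]$, we would get $Y_1,Y_3\in O[z]$ with
$$\frac{Y_1}{1-z^4/P_1}+\frac{Y_3}{1-z^4/P_3}=(1-g_2)x=\frac{\Pi^2}{\theta}\Big(\frac1{1-z^4/P_1}+\frac1{1-z^4/P_3}\Big).$$
The remainder of $Y_1$ modulo $z^4-P_1$ would be $\Pi^2/\theta$, which is not in $O$.
\end{proof}

\subsection{Galois equivariance}${}$

\medskip

Let $F/K$ be a finite extension and $\rho$ an Anderson module over $O_F$. Let $E/F$ be a finite Galois extension with group $G$. Put
$$H(\trho/O_E[z])=\frac{\T(V_\infty)}{M[z]+\exp_{\trho}(\T(V_\infty))}.$$
The next criterion may be compared with \cite{BEA}, where a sufficient condition for the Stark units to be projective over $A[G]$ is given for $A=\F_q[\theta]$ and abelian $G$.

\begin{theorem}\label{ThmEquiv}
Suppose that $E/F$ is tame at all finite primes. There is a Stark operator for $\rho/O_E$ which commutes with $G$ if and only if $H(\trho/O_E[z])$ is a projective $\F_q[G]$-module. In particular there is one if $p\nmid|G|$.
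\end{theorem}

\begin{proof}
By tameness, $O_E$ contains an element of trace $1$ over $F$. By Higman's criterion, every $O_E$-module with a semilinear action of $G$ is then projective over $\F_q[G]$. This applies to $M[z]$ and to the two middle terms of the exact sequence
$$0\to U\to\T(V_\infty)\xrightarrow{\exp_{\trho}}\T(V_\infty)/M[z]\to H(\trho/O_E[z])\to0.$$
Projective and injective $\F_q[G]$-modules coincide. So $U$ is projective over $\F_q[G]$ if and only if $H(\trho/O_E[z])$ is. This proves that the condition is necessary.

Suppose that it holds. Put $R=A[z]$, let $Y$ be $U$ or $M[z]$, and let $Y^*$ be its $R$-dual. The module $Y\otimes_{\F_q}Y^*$ is projective over $R\otimes_{\F_q}R$ and over $\F_q[G]$. Tensor it with a finite projective resolution of $R$ over the regular ring $R\otimes_{\F_q}R$. This gives a finite resolution of $\End_R(Y)$ by projective $\F_q[G]$-modules, so $\End_R(Y)$ is itself projective over $\F_q[G]$. The identity of $Y$ is therefore a norm, and $Y$ is projective over $R[G]$ by Higman's criterion.

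Let $\mathfrak r$ be the radical of $\F_q[G]$. The ring $R[G]/\mathfrak rR[G]$ is a product of matrix rings over rings $(A\otimes_{\F_q}k)[z]$, with $k$ a finite field. By Morita equivalence, \cite{QUI} and Theorem \ref{ThmCGL}, we get $U/\mathfrak rU\simeq(M/\mathfrak rM)[z]$. Since $\mathfrak r$ is nilpotent, this lifts to an isomorphism of $R[G]$-modules $M[z]\to U$. Composing it with the inverse of its reduction modulo $z$ gives the required operator.
\end{proof}

The condition can fail. Let $A=\F_3[\theta]$, $F=K(w)$ and $E=F(y)$, where
$$w^2=1-\theta^5,\qquad y^3-y=f:=\theta^2w.$$
The ring $O_F=A\oplus Aw$ has no element of degree $3/2$, so $y\notin F$. The extension $E/K$ is Galois with group $G=S_3$, generated by $g:y\mapsto y+1$ and $(w,y)\mapsto(-w,-y)$. It is tame at all finite primes, since $E/F$ is unramified there.

\begin{proposition}\label{PropS3}
For this field $E$, the $A[G]$-modules $U_{St}(C/O_E)$ and $O_E$ are not isomorphic.
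\end{proposition}

\begin{proof}
Let $\varepsilon:F_\infty=K_\infty\oplus K_\infty w\to\F_3$ be the coefficient of $\theta^{-1}w$. The Carlitz period $\widetilde\pi$ has degree $3/2$, and $K_\infty\widetilde\pi=K_\infty\sqrt{-\theta}=K_\infty w$. The map $\exp_C$ preserves $K_\infty$ and $K_\infty w$. It vanishes on $A\widetilde\pi$ and preserves degrees less than $3/2$. So the elements of $\exp_C(K_\infty w)$ have degree less than $3/2=\deg(\theta^{-1}w)$. Hence $\varepsilon$ vanishes on $O_F+\exp_C(F_\infty)$.

Every $g$-invariant element $b$ of $O_E$ equals $(g-1)(by)$. The element $u=\log_C(1)$ is a $g$-invariant Stark unit, and $u\equiv1\pmod{\theta^{-1}}$. If the two modules were isomorphic, we would have $u=(g-1)u'$ for some Stark unit $u'$. Then $u'=uy+x$ with $x\in F_\infty$. Write $\exp_C=\sum D_i^{-1}\tau^i$. We get $\exp_C(u')=y+\delta+\exp_C(x)$, where
$$\delta=\sum_{i\geq1}\frac{u^{3^i}}{D_i}\big(f+f^3+\cdots+f^{3^{i-1}}\big).$$
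So $\delta+\exp_C(x)\in O_E\cap F_\infty=O_F$, and $\varepsilon(\delta)=0$.

But the term $i=1$ is $u^3\theta^2w/(\theta^3-\theta)$, on which $\varepsilon$ takes the value $1$. Since $\deg D_i=i3^i$, the term of index $i\geq2$ has degree $3^i(3/2-i)<0$. Thus $\varepsilon(\delta)=1$, a contradiction.
\end{proof}

Propositions \ref{PropAbelian}, \ref{PropBiquad} and \ref{PropS3} together prove Theorem \ref{ThmD}.

\end{document}
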